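\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
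\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The Chow ring of intersections of two quadrics]{The Integral Chow Ring of the Moduli of Smooth Complete Intersections of Two Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the integral Chow ring of the moduli stack of smooth complete intersections of two quadrics in $\bP^n$ for every even $n\geq4$, and the integral $\GL_{n+1}$-equivariant Chow ring of the space of these intersections for every $n\geq 3$. For odd $n$, we determine the Chow ring of the moduli stack with $2$ inverted, and its integral Chow group of codimension two.
\end{abstract}

\maketitle

\section{Introduction}

The equivariant intersection theory of Edidin and Graham \cite{EG} assigns an integral Chow ring to every smooth quotient stack. Presentations of this ring are known, for example, for curves of genus two \cite{Vis}, hyperelliptic curves \cite{EF,DL1} and smooth plane cubics \cite{FV}.

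Let $\cM_n$ be the stack of smooth complete intersections of two quadrics in $\bP^n$. As a first step towards its Chow ring, Asgarli and Inchiostro \cite[Theorem 1.1]{AI} proved that $A^1(\cM_n)$ is cyclic of order $n\gcd(4,n+1)$. Di Lorenzo \cite{DL2} extended this computation to all multidegrees, and gave a method for finding the rational Chow rings. The ring $A^*(\cM_n)$ is torsion in positive degrees, and to our knowledge it has not been computed beyond degree one. We determine all of it when $n$ is even.

\begin{theorem}\label{thm:even}
Let $n\geq 4$ be even, and let $\nu$ denote the $2$-adic valuation. Then
$$
A^*(\cM_n)\cong
\frac{\bZ[\lambda,\mu,\tau_2,\dots,\tau_{n+1}]}
{\bigl(n\lambda,\ (n^2-1)\mu,\ 2^{\nu(j)+1}\tau_j,\ 2^{\nu(j)}\lambda\tau_j\ :\ 2\le j\le n+1\bigr)},
$$
where $\deg\lambda=1$, $\deg\mu=2$ and $\deg\tau_j=j$.
\end{theorem}

The relations are monomial, so every Chow group can be read off. For instance $A^1=\bZ/n$, as in \cite{AI}, and $A^2=\bZ/4\oplus\bZ/(n^3-n)$. For $n=4$ we may merge $\mu$ with $\tau_2$, and the Chow ring of the stack of quartic del Pezzo surfaces becomes
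$$
\bZ[\lambda,\tau_2,\tau_3,\tau_4,\tau_5]/(4\lambda,\ 60\tau_2,\ 2\tau_3,\ 8\tau_4,\ 2\tau_5,\ 2\lambda\tau_2,\ \lambda\tau_3,\ \lambda\tau_5).
$$

\begin{theorem}\label{thm:odd}
Let $n\geq 3$ be odd. Then
$$A^*(\cM_n)[\tfrac12]\cong\bZ[\tfrac12][\lambda,\mu]/(n\lambda,\ (n^2-1)\mu),$$
with $\deg\lambda=1$ and $\deg\mu=2$. With integral coefficients,
$$
A^2(\cM_n)\cong
\begin{cases}
\bZ/2\oplus\bZ/(n^3-n) & \text{if } n\equiv1 \pmod 4,\\
\bZ/4\oplus\bZ/\frac{n^3-n}{2} & \text{if } n\equiv3 \pmod 4.
\end{cases}
$$
\end{theorem}

We do not determine the $2$-primary part of $A^i(\cM_n)$ for $n$ odd and $i\ge3$. Remark \ref{rmk:three} shows where our method stops.

Both theorems come from a computation which is valid for every $n$. Write $\cM_n=[\cU/\PGL_{n+1}]$, where $\cU$ is the space of smooth intersections, and put $m=n+1$. For $d\ge1$, let $\cX^{(d)}$ be the stack parametrizing a rank two bundle $E$, an \'etale divisor $D\subseteq\bP(E)$ of degree $m$, and a line bundle $L$ on $D$ with an isomorphism $\cO_D(1)\cong L^{d}$. The diagonal slice of \cite{AI} identifies $[\cU/\GL_{n+1}]$ with $\cX^{(2)}$.

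To state the presentation, let $R=\bZ[a_1,a_2]$, with $a_1=w_1+w_2$ and $a_2=w_1w_2$. For $r\ge2$ define $\alpha_r,\beta_r\in R$ by
\begin{equation}\label{eq:alpha}
a_2\prod_{i=2}^{r-1}\bigl(iw_1+(r+1-i)w_2-y\bigr)\equiv\alpha_r+\beta_ry
\mod \bigl(y^2-a_1y-r(r-2)a_2\bigr).
\end{equation}
Let $\sigma_j$ and $p_j$ be the elementary symmetric functions and the power sums in $m$ variables, with $\sigma_0=1$ and $p_0=m$.

\begin{theorem}\label{thm:GL}
The ring $A^*(\cX^{(d)})$ is the quotient of $\bZ[a_1,a_2,\sigma_1,\dots,\sigma_m]$ by the classes
\begin{gather}
d^2p_{i+2}-da_1p_{i+1}+a_2p_i,\tag{R1}\\
d\,(p_{i+1}p_j+p_ip_{j+1}-2p_{i+j+1})-a_1(p_ip_j-p_{i+j})\tag{R2}
\end{gather}
for $0\le i,j\le n$, together with the classes
\begin{equation}
d^r\binom{j+r}{r}\sigma_{j+r}-\binom{m-j}{r}\alpha_r\sigma_j-d(j+1)\binom{m-j-1}{r-1}\beta_r\sigma_{j+1}\tag{R3}
\end{equation}
for prime powers $r\geq2$ and multiples $j$ of $r$ with $0\le j\le m-r$. Taking $d=2$ gives the integral ring $A^*_{\GL_{n+1}}(\cU)$ for all $n\ge3$.
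\end{theorem}

The idea is to treat all degrees of $D$ at once. Taking unions of divisors defines a second product on the direct sum of the Chow rings, and the relations are easy to describe in terms of that product.

Section \ref{sec:background} introduces the stacks and relates them to the diagonal slice. Section \ref{sec:points} deals with configurations of colored points on a line. Theorem \ref{thm:GL} is proved in Section \ref{sec:main}. In Section \ref{sec:chow} we pass from $\GL_{n+1}$ to $\PGL_{n+1}$, and prove Theorem \ref{thm:even} and the first part of Theorem \ref{thm:odd}. The second part is proved in Section \ref{sec:two}. The appendix contains a general result on line bundles over finite \'etale covers.

\textbf{Conventions:} The ground field is algebraically closed of characteristic $0$, and $m=n+1\ge4$. The bundle $\bP(E)$ parametrizes rank one quotients of $E$.

\section{Context and Background}\label{sec:background}

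Two quadrics $Q_1,Q_2$ in $\bP^n$ form a smooth complete intersection exactly when the binary form $\det(sQ_1+tQ_2)$ has $m$ distinct roots. In that case they can be simultaneously diagonalized \cite[Proposition 2.1]{Reid}. Asgarli and Inchiostro turned this into an isomorphism of stacks, which is our starting point.

We draw on three further sources. The $\GL_2$-equivariant Chow ring of binary forms with distinct roots was found by Edidin and Fulghesu \cite{EF}, following Vistoli \cite{Vis}; Section \ref{sec:points} extends their argument to several divisors. The norm classes of Section \ref{sec:main} and their addition formula are special cases of the multiplicative transfer of Fulton and MacPherson \cite{FM}. The appendix is a relative form of the Weil restriction method that Karpenko used for quasi-split tori over a field \cite{K1,K2}.

\textbf{Notation.} Let $E$ and $V$ be the standard representations of $\GL_2$ and $\GL_m$, where $V$ is the space of linear forms on $\bP^n$. We use the same letters for the associated vector bundles, and put $a_i=c_i(E)$, so that $A^*(B\GL_2)=R$. Let $\cF\subseteq\Hom(E,\Sym^2V)$ be the open set of pairs of quadrics which form a smooth complete intersection. The \emph{diagonal slice} $W\subseteq\cF$ consists of the pairs of diagonal quadrics.

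\textbf{Group actions.} The group $\tG=\GL_2\times\GL_m$ acts on $\cF$, and its central subgroup $\Gm=\{(t^2,t)\}$ acts trivially. Put $\Gamma=\tG/\Gm$. The \emph{weight} of a $\tG$-equivariant line bundle on a $\Gamma$-variety is the weight of this $\Gm$ on its fibers. The subgroup $\cG=\GL_2\times(\Gm^m\rtimes S_m)$ preserves $W$.

\textbf{Moduli.} Since $\cF\to\cU$ is a $\GL_2$-torsor, we have
$$\cM_n=[\cF/\Gamma]\qquad\text{and}\qquad \cX:=[\cU/\GL_m]=[\cF/\tG].$$

\begin{prop}\label{prop:slice}
There is an isomorphism $\cX\cong\cX^{(2)}$ over $B\GL_2$, under which $V$ is the direct image of $L$.
\end{prop}

\begin{proof}
By \cite[Theorem 1.2]{AI}, the inclusion of $W$ induces an isomorphism $[W/(\cG/\Gm)]\cong[\cF/\Gamma]$. (The actions in \cite{AI} differ from ours by the inverse transpose.) Equivalently, $\tG\times^{\cG}W=\Gamma\times^{\cG/\Gm}W\to\cF$ is an isomorphism. Hence $\cX\cong[W/\cG]$.

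A $\cG$-torsor on $S$ consists of a rank two bundle $E$, an \'etale cover $\pi:D\to S$ of degree $m$, and a line bundle $L$ on $D$; here $V=\pi_*L$. A pair of diagonal quadrics is a map $E\to\pi_*(L^2)$. It lies in $W$ when the columns of its $2\times m$ matrix of coefficients are pairwise independent. This says that $\pi^*E\to L^2$ is surjective and defines a closed embedding $D\to\bP(E)$.
\end{proof}

\textbf{Envelopes.} We use excision, homotopy invariance and the projective bundle formula freely \cite{EG}. We also use that push-forward along a proper representable map is surjective if every field-valued point of the target lifts. This is \cite[Lemma 18.3]{Ful}, applied to the approximations of \cite{EG}.

\section{Colored Points on the Line}\label{sec:points}

In this section and the next, products of stacks are taken over $B\GL_2$, and tensor products over $R$.

Let $\cP_r$ be the $\bP^r$-bundle over $B\GL_2$ of effective divisors of degree $r$ in $\bP(E)$. On $\cP_1=\bP(E)$ the class $\xi=c_1(\cO(1))$ satisfies $\xi^2=a_1\xi-a_2$. Let $\br=(r_0,r_1,\dots)$ be a sequence of non-negative integers, almost all zero, and put $\cP_\br=\prod_i\cP_{r_i}$. We call the index $i$ a \emph{color}. Let $\cB_\br\subseteq\cP_\br$ be the open substack where the sum of the divisors is \'etale; for a single divisor we write $\cB_r$.

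Exterior product, followed by push-forward along the addition of divisors in each color, defines a product $*$ on
$$\Omega=\bigoplus_\br A^*(\cP_\br).$$
This makes $\Omega$ a commutative $R$-algebra. Let $u_i^{[r]}$ be the fundamental class of $\cP_r$ in color $i$, let $u_i=u_i^{[1]}$, and let $v_i$ be the class $\xi$ in color $i$. Monomials in the letters $u$, $v$, and $e$ below always refer to the product $*$. Counting degrees gives $u_i^{[r]}u_i^{[s]}=\binom{r+s}{r}u_i^{[r+s]}$.

Restriction to the maximal torus of $\GL_2$ extends scalars along the faithfully flat map $R\to R'=\bZ[w_1,w_2]$. Over $R'$, the element $e_i=v_i-w_2u_i$ is the class of a section of $\bP(E)$. So $e_i^su_i^{[r-s]}$ is the class of a linear subbundle of $\cP_r$ of codimension $s$, and for $0\le s\le r$ these classes form a basis. Therefore
$$\Omega=R\langle u_0,u_1,\dots\rangle[v_0,v_1,\dots]$$
is a polynomial ring in the $v_i$ over a divided power algebra in the $u_i$.

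\begin{prop}\label{prop:colors}
The kernel of the surjection $\Omega\to\bigoplus_\br A^*(\cB_\br)$ is the $*$-ideal $I$ generated by
$$\theta_{ij}=v_iu_j+u_iv_j-a_1u_iu_j,\qquad \theta'_{ij}=v_iv_j-a_2u_iu_j\qquad(i,j\ge0).$$
\end{prop}

\begin{proof}
Consider the map which places a divisor $Z$ in both colors $i$ and $j$, or places $2Z$ in color $i$ if $i=j$. Push-forward along it is a homomorphism $\delta_{ij}:\bigoplus_sA^*(\cP_s)\to\Omega$ for the product $*$. The diagonal of $\cP_1\times\cP_1$ has class $\xi_1+\xi_2-a_1$, whose product with $\xi_1$ is $\xi_1\xi_2-a_2$. Hence $\delta_{ij}(u)=\theta_{ij}$ and $\delta_{ij}(v)=\theta'_{ij}$.

Over a field of characteristic $0$, a divisor which is not \'etale contains some closed point twice. By the envelope property, the kernel is the $*$-ideal generated by the groups $\delta_{ij}(A^*(\cP_s))$ with $s\ge1$. It remains to show that
$$\delta_{ij}(u^{[s]})=\theta_{ij}^s/s!\in I\qquad\text{for }s\ge2.$$
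Merging two colors is a $*$-homomorphism preserving $I$, so we may assume $i\neq j$. We may also extend scalars to $R'$.

Write $u,e,u',e'$ for $u_i,e_i,u_j,e_j$, and put $t=w_1-w_2$. The ideal $I$ contains
$$e^2,\quad ee',\quad e'^2,\quad \theta_{ii}=2eu-tu^2,\quad \theta_{ij}=eu'+ue'-tuu',$$
the first three being of the form $\theta'-w_2\theta$. We have
$$\frac{\theta_{ij}^s}{s!}=\sum_{a+b+c=s}\frac{(b+c)!\,(a+c)!}{a!\,b!\,c!}\,(-t)^c\,e^ae'^b\,u^{[b+c]}u'^{[a+c]}.$$
The coefficients are integers, so the terms with $a+b\geq2$ lie in $I$. Put $F=u^{[s]}u'^{[s]}$ and $G=eu^{[s-1]}u'^{[s]}+e'u^{[s]}u'^{[s-1]}$. Since $sG-s^2tF=\theta_{ij}u^{[s-1]}u'^{[s-1]}$, we get
$$\theta_{ij}^s/s!\equiv s!\,(-t)^{s-1}(G-tF)\equiv(s-1)!\,(-t)^{s-1}s(s-1)tF\pmod I.$$
This is a multiple of
$$s(s-1)t^2F=t^2u^2u^{[s-2]}u'^{[s]}\equiv2H,\qquad\text{where } H=teu\,u^{[s-2]}u'^{[s]}.$$
Multiplying $\theta_{ij}$ and $\theta_{ii}$ by $e$ shows that $teuu'$ and $teu^2$ lie in $I$. Now $sH$ is a multiple of the first, and $(s-2)H$ is a multiple of the second. Hence $2H\in I$.
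\end{proof}

With a single color this recovers the relations of \cite{EF}. Let $\pi:D\to\cB_r$ be the universal divisor, and put $y=\pi_*\xi=vu^{[r-1]}$.

\begin{cor}\label{cor:B}
For $r\ge2$ we have
$$A^*(\cB_r)=R[y]/\bigl((r-1)(2y-ra_1),\ y^2-a_1y-r(r-2)a_2\bigr),$$
and $c_r(\pi_*\cO_D(1))=\alpha_r+\beta_ry$ in this ring.
\end{cor}

\begin{proof}
Modulo $\theta'=v^2-a_2u^2$, the module $A^*(\cP_r)$ is free on $1$ and $y$. The class $y$ is additive in the divisor, so intersecting with $y$ is a derivation for $*$. Thus
$$y^2=(a_1v-a_2u)u^{[r-1]}+v^2u^{[r-2]}\equiv a_1y+r(r-2)a_2.$$
The remaining relations are $\theta u^{[r-2]}=(r-1)(2y-ra_1)$ and, if $r\ge3$,
$$\theta vu^{[r-3]}\equiv(r-1)(r-2)(2ra_2-a_1y).$$
The second is $y$ times the first.

Write $\cO(D)=\cO(r)\otimes M$, with $M$ a line bundle on $\cB_r$. Then $y=c_1(M)+ra_1$. The ideal sequence of $D$ and relative duality give
$$0\to E\to\pi_*\cO_D(1)\to(\Sym^{r-3}E\otimes\det E\otimes M)^\vee\to0,$$
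where the last term is zero for $r=2$. So the top Chern class is the left side of \eqref{eq:alpha}.
\end{proof}

\section{Main Presentation}\label{sec:main}

This section proves Theorem \ref{thm:GL}. We first allow $L$ to be any line bundle on $D$, and afterwards impose the isomorphism $\cO_D(1)\cong L^d$.

\subsection{Line bundles on the divisor}
For a finite \'etale cover $\pi:D\to S$ and a line bundle $L$ on $D$, put $N(L)=c_{\mathrm{top}}(\pi_*L)$. Let $S_\br\to S$ be the finite \'etale cover parametrizing decompositions $D=\coprod_{i\ge0}D_i$ with $\deg D_i=r_i$. Such a decomposition is the same as a \emph{coloring} $\kappa:D\to\bZ_{\ge0}$. On $S_\br$ we have the class
$$\zeta=\prod_iN(L|_{D_i})^i.$$
The following statement is proved in the appendix.

\begin{prop}\label{prop:weil}
Let $D\to S$ be a finite \'etale cover of a smooth quotient stack, and let $\cT\to S$ be the stack of line bundles on $D$. Then the map
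$$\Psi:\bigoplus_\br A^*(S_\br)\to A^*(\cT),$$
which pulls a class back to $\cT\times_SS_\br$, multiplies it by $\zeta$ and pushes it forward, is bijective.
\end{prop}

Let $\cT_r\to\cB_r$ be the stack of line bundles on the universal divisor. Put $\cC_r=A^*(\cT_r)$, $\cC=\bigoplus_r\cC_r$ and $x=c_1(L)\in\cC_1$. Let $\cT_{r,s}\subseteq\cT_r\times\cT_s$ be the locus where the two divisors are disjoint. Their union defines a finite \'etale map $\cT_{r,s}\to\cT_{r+s}$, and pushing exterior products forward along it defines a product $*$ on $\cC$. By Propositions \ref{prop:colors} and \ref{prop:weil}, we have a bijection
\begin{equation}\label{eq:C}
\Psi:\Omega/I\longrightarrow\cC,\qquad u_i^{[r]}\mapsto N(L)^i\in\cC_r,\qquad v_i\mapsto\xi x^i.
\end{equation}
It respects $*$, by flat base change, the projection formula and the Whitney formula $N(L|_{D'\sqcup D''})=N(L|_{D'})N(L|_{D''})$.

We can also apply Proposition \ref{prop:weil} to the union of the two divisors over $S=\cB_{(r,s)}$. Each $S_\br$ is then a disjoint union of open substacks of products $\cP_{\br'}\times\cP_{\br''}$. It follows that
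\begin{equation}\label{eq:kunneth}
\cC_r\otimes\cC_s\to A^*(\cT_{r,s})\quad\text{is surjective.}
\end{equation}

Let $\Lambda_r=R[x_1,\dots,x_r]^{S_r}$. Identify $\prod_iu_i^{[r_i]}$ with the monomial symmetric function having $r_i$ exponents equal to $i$. This identifies $R\langle u_0,u_1,\dots\rangle$ with $\bigoplus_r\Lambda_r$. The product $*$ becomes the symmetrization map $\Lambda_r\otimes\Lambda_s\to\Lambda_{r+s}$, that is, the sum over $S_{r+s}/(S_r\times S_s)$. Note that this map is $\Lambda_{r+s}$-linear.

\begin{lemma}\label{lem:ring}
The map $\Psi:\Lambda_r\to\cC_r$ takes the product of polynomials to the intersection product.
\end{lemma}

\begin{proof}
The intersection product of the images of two monomial symmetric functions is the push-forward of $\zeta\zeta'$ from the space of pairs of colorings $(\kappa,\kappa')$ of the two given types. By the Whitney formula, $\zeta\zeta'$ is the pull-back of $\zeta$ along the finite \'etale map $(\kappa,\kappa')\mapsto\kappa+\kappa'$. The degree of this map over the colorings of a given type is the coefficient of the corresponding monomial in the product of the two polynomials.
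\end{proof}

We now omit $\Psi$ from the notation. Thus $p_j=\pi_*(c_1(L)^j)$, and $\sigma_j$ is the push-forward of $N(L|_{D'})$ from the space of subdivisors $D'\subseteq D$ of degree $j$.

For $\ell=ix+j\xi$ with $i,j\in\bZ$, put $N_r(\ell)=N(L^i\otimes\cO_D(j))\in\cC_r$.

\begin{lemma}\label{lem:norm}
We have $N_r(\ell+\ell')=\sum_{s=0}^rN_s(\ell)*N_{r-s}(\ell')$ and $N_r(dx)=d^rN_r(x)$.
\end{lemma}

\begin{proof}
Let $M,M'$ be the line bundles on $D$ given by $\ell,\ell'$. On the total space of $\pi_*M\oplus\pi_*M'$, the product of the two tautological sections is a section of $\pi_*(M\otimes M')$. \'Etale locally its zero scheme is $z_1z_1'=\dots=z_rz_r'=0$, a reduced union of $2^r$ linear spaces of codimension $r$. These correspond to the decompositions $D=D'\sqcup D''$, with the first section vanishing on $D'$ and the second on $D''$. Taking classes gives the first formula. The second follows by induction on $d$, since $N_s(x)*N_{r-s}(x)=\binom rsN_r(x)$.
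\end{proof}

\subsection{Proof of Theorem \ref{thm:GL}}
Put $f=dx-\xi$. The stack $\cX^{(d)}$ is the locus of nowhere vanishing sections in the vector bundle $\pi_*(L^d\otimes\cO_D(-1))$ over $\cT_m$. For $1\le r\le m$, consider over $\cT_{r,m-r}$ the subbundle of sections which vanish on the first divisor. Its class is $N_r(f)$. These subbundles are finite over the complement of $\cX^{(d)}$. Every field-valued point of the complement lifts to one of them, by taking the zero locus of the section as the first divisor.

Let $K_r\subseteq\cC$ be the $*$-ideal generated by $N_s(f)\cdot\cC_s$ for $1\le s\le r$. By \eqref{eq:kunneth} and the projection formula, each $K_r\cap\cC_l$ is also an ideal for the intersection product, and
$$A^*(\cX^{(d)})=\cC_m/(K_m\cap\cC_m).$$

\textbf{Step 1: the quotient by $K_1$.} The module $\cC_1$ is spanned by the classes $x^i$ and $\xi x^i$. So $K_1$ is generated by $du_{i+1}-v_i$ and $dv_{i+1}-a_1v_i+a_2u_i$. Eliminating the $v_i$ from \eqref{eq:C}, we find that $\cC/K_1$ is the quotient of $R\langle u_0,u_1,\dots\rangle$ by the $*$-ideal generated by
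$$q_i=d^2u_{i+2}-da_1u_{i+1}+a_2u_i,\qquad t_{ij}=d(u_{i+1}u_j+u_iu_{j+1})-a_1u_iu_j.$$
Indeed, $\theta_{ij}$ becomes $t_{ij}$, and $\theta'_{ij}$ becomes $d\,t_{i+1,j}-q_iu_j$.

In $\Lambda_m$ this ideal is spanned by the symmetrizations of
$$(d^2x_1^2-da_1x_1+a_2)\cdot\bigl(R[x_1]\otimes\Lambda_{m-1}\bigr)\quad\text{and}\quad(dx_1+dx_2-a_1)\cdot\bigl(R[x_1,x_2]\otimes\Lambda_{m-2}\bigr).$$
The two rings here are generated as $\Lambda_m$-modules by the monomials $x_1^i$, respectively $x_1^ix_2^j$, with $i,j\le n$. Since $\sum_{a\ne b}x_a^ix_b^j=p_ip_j-p_{i+j}$, these monomials give (R1) and (R2). By Lemma \ref{lem:ring}, the ring $\cC_m/(K_1\cap\cC_m)$ is therefore the quotient of $\Lambda_m=R[\sigma_1,\dots,\sigma_m]$ by (R1) and (R2). The argument also shows that allowing all $i,j\ge0$ does not change the ideal.

\textbf{Step 2: from $K_{r-1}$ to $K_r$.} Let $2\le r\le m$. Apply Lemma \ref{lem:norm} to $dx=f+\xi$. Using Corollary \ref{cor:B} and $y\equiv d\sigma_1$ modulo $K_1$, we obtain
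$$N_r(f)\equiv d^rN_r(x)-N_r(\xi)\equiv\rho_r\pmod{K_{r-1}},\qquad \rho_r:=d^r\sigma_r-\alpha_r-d\beta_r\sigma_1\in\Lambda_r.$$
By Step 1, the part of $K_r/K_{r-1}$ coming from $\cC_m$ is then the image of the $\Lambda_m$-linear map
$$\Lambda_r\otimes\Lambda_{m-r}\to\cC_m/(K_{r-1}\cap\cC_m),\qquad g\otimes g'\mapsto(\rho_rg)*g'.$$

Let $J=\sum_{0<s<r}\Lambda_s*\Lambda_{r-s}$, which is an ideal of $\Lambda_r$. The map kills $J\otimes\Lambda_{m-r}$, because the projection formula gives
$$N_r(f)\cdot(g*g')=(N_s(f)g)*(N_{r-s}(f)g')\in K_{r-1}\qquad(g\in\Lambda_s,\ g'\in\Lambda_{r-s}).$$
The ideal $J$ contains $\sigma_s$ and $\binom rs$ for $0<s<r$. In particular it is the unit ideal unless $r$ is a prime power.

In $(\Lambda_r/J)\otimes\Lambda_{m-r}$, put $z=\sigma_r\otimes1$ and $\sigma_j''=1\otimes\sigma_j$, with $\sigma''_j=0$ unless $0\le j\le m-r$. The element $\sigma_j\in\Lambda_m$ maps to $\sigma_j''+z\sigma''_{j-r}$. Hence $z$ generates this ring as a $\Lambda_m$-algebra, and $(-1)^i\sigma''_{ri}$ is a monic polynomial of degree $i$ in $z$ over $\Lambda_m$. So the $\sigma''_j$ with $r\mid j$ generate it as a $\Lambda_m$-module. Their images are
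$$\bigl(d^ru_1^{[r]}-\alpha_ru_0^{[r]}-d\beta_ru_1u_0^{[r-1]}\bigr)\,u_1^{[j]}u_0^{[m-r-j]},$$
which are the classes (R3). This proves the presentation, and Proposition \ref{prop:slice} gives the last assertion of the theorem. \qed

\section{The Chow Ring}\label{sec:chow}

\subsection{Removing the scalars}
The next lemma allows us to pass from $\cX$ to $\cM_n$.

\begin{lemma}\label{lem:descent}
Let $Y$ be a smooth $\Gamma$-variety, and let $\chi$ be the first Chern class of a character of $\tG$ of weight $w\ne0$. Then pull-back induces an isomorphism
$$g:A^*_\Gamma(Y)[\tfrac1w]\to A^*_{\tG}(Y)[\tfrac1w]/(\chi).$$
\end{lemma}

\begin{proof}
Let $\mathrm{Fl}$ be the common flag variety of $\tG$ and $\Gamma$, and let $g'$ be the analogous map for $Y\times\mathrm{Fl}$. The equivariant Chow rings of $Y\times\mathrm{Fl}$ are those of $Y$ for the maximal tori $H\subseteq\Gamma$ and $\widetilde H\subseteq\tG$. We have $\widetilde H\cong H\times\Gm$, with $\Gm$ acting trivially. So $A^*_{\widetilde H}(Y)=A^*_H(Y)[\eta]$, and $\chi-w\eta\in A^1_H(Y)$. Hence $g'$ is an isomorphism.

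Let $q$ be the projection to $Y$. For $\tG$ it is a tower of equivariant projective bundles, so there is a class $\tilde z$ of degree $\dim\mathrm{Fl}$ with $q_*\tilde z=1$. Put $z=g'^{-1}(\tilde z)$. Then $q_*z=1$, since $g$ is bijective in degree zero. The maps $q^*$ and $q_*(z\cdot{-})$ exhibit $g$ as a retract of $g'$. So $g$ is an isomorphism.
\end{proof}

Every class in $A^1(\cX)$ comes from a character, because $\cF$ is open in a representation. The class $a_1$ has weight $4$. The class $\sigma_1$ is the first Chern class of the norm of $L$, and has weight $m$.

\subsection{Away from the prime $2$}

\begin{prop}\label{prop:away}
For every $n\ge3$ we have $A^*(\cM_n)[\frac12]\cong\bZ[\frac12][\lambda,\mu]/(n\lambda,(n^2-1)\mu)$.
\end{prop}

\begin{proof}
Over $\bZ[\frac12]$, the substitution $\sigma_j\mapsto2^{-j}\sigma_j$ turns the relations of Theorem \ref{thm:GL} for $d=2$ into unit multiples of those for $d=1$. Since $\cX^{(1)}=\cB_m$, the $R$-algebras $A^*(\cX)[\frac12]$ and $A^*(\cB_m)[\frac12]$ are isomorphic. Corollary \ref{cor:B} and Lemma \ref{lem:descent}, with $\chi=a_1$, now give
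$$A^*(\cM_n)[\tfrac12]\cong\bZ[\tfrac12][y,a_2]/(ny,\ y^2-(n^2-1)a_2).$$
The part of positive degree is killed by $n(n^2-1)$, so it is the product of its primary components. At a prime dividing $n$ we can eliminate $a_2$, and only the relation $ny$ remains. At any other prime $y=0$, and only $(n^2-1)a_2$ remains. The ring in the statement has the same primary components.
\end{proof}

This proves the first part of Theorem \ref{thm:odd}.

\subsection{At the prime $2$}

\begin{prop}\label{prop:at2}
If $n$ is even, then
$$A^*(\cM_n)\otimes\bZ_{(2)}\cong\bZ_{(2)}[a_1,\sigma_2,\dots,\sigma_m]/(na_1,\ 2j\sigma_j,\ ja_1\sigma_j\ :\ 2\le j\le m).$$
\end{prop}

\begin{proof}
Both $m$ and $n-1$ are units in $\bZ_{(2)}$. By Lemma \ref{lem:descent} with $\chi=\sigma_1$, we must set $d=2$ and $\sigma_1=p_1=0$ in Theorem \ref{thm:GL}. We claim that the ideal of relations becomes
$$\mathfrak a=(a_2,\ na_1,\ 2p_j,\ a_1p_j\ :\ j\ge1).$$
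Newton's identities show that $(p_j:j\ge1)=(j\sigma_j:j\ge1)$, so the claim implies the proposition.

We have $\alpha_2=a_2$ and $\beta_2=0$. Relation (R1) for $i=0$ is $ma_2-8\sigma_2$, and (R3) for $r=2$, $j=0$ is $4\sigma_2-\binom m2a_2$. Together they give $m(n-1)a_2=0$, so $a_2=0$. Relation (R2) for $i=0$ is
$$2(n-1)p_{j+1}-na_1p_j.$$
For $j=0$ it gives $na_1=0$, and for the other $j$ it then gives $2p_{j+1}=0$. Finally, (R2) for $i=1$ gives $a_1p_{j+1}=0$. So all elements of $\mathfrak a$ are relations.

Conversely, (R1) and (R2) visibly lie in $\mathfrak a$. In (R3), the elements $\alpha_r$ and $\beta_r$ are divisible by $a_2$, and
$$2^r\binom{j+r}{r}\sigma_{j+r}=\frac{2^{r-1}}{r}\binom{j+r-1}{r-1}\cdot2(j+r)\sigma_{j+r}.$$
This lies in $\mathfrak a$, because $2^{r-1}/r\in\bZ_{(2)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
Both rings in the theorem are $\bZ$ in degree zero and torsion in positive degrees. In such a ring, the ideal of elements of positive degree is the product of its odd part and its $2$-primary part. The odd parts of the two rings agree by Proposition \ref{prop:away}, and their $2$-primary parts agree by Proposition \ref{prop:at2}.
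\end{proof}

\section{Cycles of Codimension Two}\label{sec:two}

In this section $n$ is odd, so $m$ is even. All characters of $\tG$ now have even weight, and Lemma \ref{lem:descent} says nothing at the prime $2$. Instead we describe $A^2(\cM_n)$ as a subgroup of $A^2(\cX)$.

Let $\gamma$ be a $\tG$-equivariant class on a $\Gamma$-variety. Its pull-back along the multiplication $\tG\times\Gm\to\tG$ has the form $\gamma+\eta\,\nabla\gamma+\cdots$, where $A^*(B\Gm)=\bZ[\eta]$. The operator $\nabla$ is a derivation of degree $-1$, commutes with proper push-forward, and kills classes coming from $\Gamma$. On the first Chern class of a line bundle it gives the weight. In $A^*(B\tG)$, with $c_i=c_i(V)$, we have
\begin{multline}\label{eq:nabla}
\nabla(b_1c_2+b_2a_2+b_3c_1^2+b_4c_1a_1+b_5a_1^2)\\
=(nb_1+2mb_3+4b_4)\,c_1+(2b_2+mb_4+8b_5)\,a_1.
\end{multline}
On the kernel, $b_1$ is divisible by $4$. The part of the kernel with $b_1=0$ is freely parametrized by $(b_3,b_5)\in\bZ^2$.

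\begin{lemma}\label{lem:BG}
Pull-back identifies $A^2(B\Gamma)$ with the kernel of $\nabla$ on $A^2(B\tG)$.
\end{lemma}

\begin{proof}
By \cite[Corollary 3.5]{Tot}, the map $A^2(BG)\to H^4(BG,\bZ)$ is injective for every complex linear algebraic group $G$. For connected $G$ the target is torsion-free, since $H_3(BG,\bZ)$ is a quotient of $\pi_3(BG)=\pi_2(G)=0$. So $A^2(B\Gamma)$ is torsion-free over $\mathbb C$. The same holds over our field by the Lefschetz principle, because extensions of algebraically closed fields are injective on Chow groups. Injectivity of the pull-back now follows from Lemma \ref{lem:descent}, applied to a point.

For surjectivity we use Chern classes of virtual representations of $\Gamma$. The class
$$c_2(\Hom(E,\Sym^2V))-c_2(\End V)$$
has $b_1=2(m+2)-2m=4$. The class $-c_2(\End E)=a_1^2-4a_2$ has $b_1=0$ and $(b_3,b_5)=(0,1)$. Finally, the virtual representation
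$$(\Sym^{m/2}E-\Sym^{m/2-2}E\otimes\det E)\otimes(\det V)^{-1}$$
has second Chern class $(\frac m2w_1-c_1)(\frac m2w_2-c_1)$, with $b_1=0$ and $(b_3,b_5)=(1,0)$. These three classes generate the kernel.
\end{proof}

By Theorem \ref{thm:GL}, the group $A^1(\cX)$ is generated by $\sigma_1$ and $a_1$, with the single relation
$$\delta=n(4\sigma_1-ma_1).$$

\begin{prop}\label{prop:two}
Pull-back identifies $A^2(\cM_n)$ with the kernel of $\nabla:A^2(\cX)\to A^1(\cX)$.
\end{prop}

\begin{proof}
Let $\iota:\Delta\to\Hom(E,\Sym^2V)$ be the reduced complement of $\cF$. It is a hypersurface, defined by the discriminant of $\det(sQ_1+tQ_2)$. It is irreducible, being the image of a vector bundle over $\bP^n\times\bP^1$: that of pairs which vanish at a given point, with a given member of the pencil singular there. The class $[\Delta]$ generates the kernel of $A^1(B\tG)=\bZ^2\to A^1(\cX)$, so it is non-zero.

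Let $\Delta^\circ$ be the open subset of the smooth locus of $\Delta$ where the determinant has exactly $n$ distinct roots, and the quadric at the double root has corank one. It is dense, since the last two conditions are open on $\Delta$ and hold for the pair
$$\Bigl(2X_0X_1+\sum_{i\ge2}X_i^2,\ \ X_1^2+\sum_{i\ge2}iX_i^2\Bigr).$$
A $\tG$-equivariant class $z$ of codimension one on $\Delta$ restricts to the class of a line bundle on $\Delta^\circ$. If $w$ is the weight of that bundle, then $\nabla\iota_*z=w[\Delta]$. The vertex of the quadric at the double root is a line subbundle of $V^\vee$ of weight $-1$, so all integers $w$ occur. If $w=0$, then $z$ comes from a $\Gamma$-equivariant class. Indeed the line bundle is then $\Gamma$-equivariant, and the components of $\Delta\smallsetminus\Delta^\circ$ are $\Gamma$-invariant.

\underline{Injective:} The map $A^2(B\Gamma)\to A^2(\cM_n)$ is surjective. Suppose that $\gamma\in A^2(B\Gamma)$ vanishes on $\cX$. Then its pull-back to $B\tG$ is of the form $\iota_*z$, and $\nabla\iota_*z=0$ forces $w=0$. So $z$ comes from a $\Gamma$-equivariant class $z_0$. By Lemma \ref{lem:BG} we have $\gamma=\iota_*z_0$, which vanishes on $\cM_n$.

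\underline{Surjective:} Lift an element of the kernel to $\gamma\in A^2(B\tG)$. Then $\nabla\gamma$ is a multiple of $[\Delta]$. After subtracting a suitable $\iota_*z$ we have $\nabla\gamma=0$, and Lemma \ref{lem:BG} applies.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:odd}]
Put
$$\rho=4\sigma_2-\tfrac{mn}{2}a_2,\qquad\rho'=2\sigma_1^2-a_1\sigma_1-\tfrac{m(m-2)}2a_2.$$
In degree two, (R3) is $\rho$, while (R1) and (R2) are congruent to $2\rho'$ and $n\rho'$ modulo $\rho$. As $n$ is odd, the relations of $A^2(\cX)$ are spanned by $\rho$, $\rho'$, $a_1\delta$ and $\sigma_1\delta$.

Let $\nabla_0$ be the operator on polynomials given by \eqref{eq:nabla} with $\sigma_i$ in place of $c_i$. We compare it with $\nabla$. From $\nabla\sigma_1=m$ and $\nabla p_2=2\sigma_1$ we see that $\epsilon=\nabla\sigma_2-n\sigma_1$ is killed by $2$. So $\epsilon$ is $0$ or $\delta/2$, and in both cases its coefficient of $\sigma_1$ is even. We have $\nabla\gamma=\nabla_0\gamma+b_1\epsilon$ in $A^1(\cX)$. If either $\nabla\gamma$ or $\nabla_0\gamma$ vanishes there, the parity of the coefficient of $\sigma_1$ shows that $b_1$ is even. Hence $\nabla\gamma=0$ if and only if $\nabla_0\gamma\in\bZ\delta$.

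The operator $\nabla_0$ sends $\rho,\rho',a_1\delta,\sigma_1\delta$ to $\delta,\delta,4\delta,m\delta$. By Proposition \ref{prop:two},
$$A^2(\cM_n)\cong\ker\nabla_0\,/\,\langle\rho-\rho',\ a_1\delta-4\rho',\ \sigma_1\delta-m\rho'\rangle.$$
The first relation has $b_1=4$, and the other two have $b_1=0$. In the coordinates $(b_3,b_5)$ we are left with
$$A^2(\cM_n)\cong\bZ^2/\bigl\langle(8,\ n(n+1)),\ (2(n-1),\ 0)\bigr\rangle.$$
This group has order $2(n^3-n)$. Its first invariant factor is $\gcd(8,n(n+1),2(n-1))$, which is $2$ for $n\equiv1\pmod4$ and $4$ for $n\equiv3\pmod4$.
\end{proof}

\begin{remark}\label{rmk:three}
Proposition \ref{prop:two} does not extend to degree three. Let $n\equiv1\pmod 4$. The class $c_3(\End V)\in A^3(\cM_n)$ vanishes on $\cX$, where the Chern roots of $\End V$ are stable under change of sign. Now consider the smooth intersection
$$\sum_{i=1}^{m/2}(X_i^2+Y_i^2)=\sum_{i=1}^{m/2}i(X_i^2-Y_i^2)=0.$$
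The automorphisms $X\leftrightarrow Y$ and $Y\mapsto-Y$ generate a subgroup $(\bZ/2)^2$ of $\PGL_m$. On it, $\End V$ is the sum of $(m/2)^2$ copies of the regular representation. This number is odd, so $c_3(\End V)$ restricts to $st(s+t)\neq0$ in $A^*(B(\bZ/2)^2)=\bZ[s,t]/(2s,2t)$. Thus $A^3(\cM_n)\to A^3(\cX)$ is not injective.
\end{remark}

\appendix
\section{}

Here we prove Proposition \ref{prop:weil}, by means of a relative Schubert decomposition.

\begin{proof}[Proof of Proposition \ref{prop:weil}]
Fix $k\geq0$, and let $Y\to S$ be the Weil restriction of $\bP^k_D$ along $D\to S$. It is smooth, proper and representable over $S$, and \'etale locally it is a power of $\bP^k$. It is also open in the vector bundle $(\pi_*L)^{\oplus(k+1)}$ over $\cT$, with complement of codimension $k+1$. Hence $A^i(\cT)=A^i(Y)$ for $i\le k$.

In these degrees only colorings with values in $\{0,\dots,k\}$ contribute to $\Psi$. Let $\Xi\to S$ be the finite \'etale cover parametrizing them. It is enough to show that $\Psi:A^*(\Xi)\to A^*(Y)$ is bijective. Write $|\kappa|$ for the sum of the values of a coloring on a geometric fiber of $D$. This is a locally constant function on $\Xi$.

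Let $Z\subseteq Y\times_S\Xi$ be the locus where, at each point of $D$, the homogeneous coordinates of index less than $\kappa$ vanish. Define $Z'$ in the same way, using the indices greater than $\kappa$. Both are smooth over $\Xi$. The locus $Z$ is cut out by a regular section of $\bigoplus_i\pi_*(L|_{D_i})^{\oplus i}$, so $[Z]=\zeta$.

\underline{Surjective:} Let $Z^\circ\subseteq Z$ be the open locus where the coordinate of index $\kappa$ vanishes nowhere on $D$. It is a vector bundle over $\Xi$. Let $Y_j\subseteq Y$ be the image of the part of $Z$ with $|\kappa|\ge j$, which is closed. The part of $Z$ with $|\kappa|=j$ lying over $Y_j\smallsetminus Y_{j+1}$ is the corresponding part of $Z^\circ$, and it maps isomorphically onto $Y_j\smallsetminus Y_{j+1}$. Indeed, \'etale locally this is the cell decomposition of a power of $\bP^k$. By homotopy invariance and excision, every class supported on $Y_j$ is the sum of a class in the image of $\Psi$ and a class supported on $Y_{j+1}$. Descending induction on $j$ gives surjectivity.

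\underline{Injective:} Define $\Psi':A^*(Y)\to A^*(\Xi)$ by pulling back to $Y\times_S\Xi$, multiplying by $[Z']$ and pushing forward. Then $\Psi'\Psi$ is given by the correspondence on $\Xi\times_S\Xi$ obtained by pushing forward $[Z_\kappa]\cdot[Z'_{\kappa'}]$. The intersection is empty unless $\kappa\le\kappa'$ at every point of $D$. Over the diagonal $\kappa=\kappa'$, which is open and closed, the intersection is transverse and is a section. So $\Psi'\Psi$ is the identity plus an operator which strictly increases $|\kappa|$. It is therefore invertible, and $\Psi$ is injective.
\end{proof}

\end{document}
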